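# Full fractal dimension at resonance in forced chaotic scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the periodically forced Hénon-Heiles system show that the fractal dimension of the scattering function falls well below one near resonance, where the decay law also appears exponential. We study these quantities at arbitrarily fine resolution and prove two results. First, for any direction of the force, any frequency that is not a multiple of $\sqrt3$ and every energy slightly above the escape threshold, the Hausdorff dimension of the set of singularities tends to one and the decay rate tends to zero as the amplitude tends to zero. Second, for a force along a symmetry axis, the dimension is exactly one and the decay rate is exactly zero for a residual subset of an open set of amplitudes accumulating at zero. This holds whenever $\omega/\sqrt3$ is irrational, and in particular at the resonances $\omega=1$ and $\omega=2$. Resonance alone therefore does not lower the dimension. The proofs combine horseshoes of almost full dimension with occasional homoclinic excursions that correct the drift in the two additional directions of phase space.

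## I. Introduction

In chaotic scattering, a particle wanders for some time in an interaction region before it escapes. Its escape time is singular on a fractal set of initial conditions, and the dimension $D$ of this set measures how hard the outcome is to predict [1,2].

A standard example is the Hénon-Heiles Hamiltonian

$$\mathcal H=\tfrac12(\dot x^2+\dot y^2)+\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3, \tag{1}$$

whose three exits open at the energy $1/6$.

Lau, Finn and Ott conjectured that $D=1$ in nonhyperbolic scattering [3]. Later numerical work asked how this value responds to perturbations such as dissipation [4] and relativistic corrections [5]. Periodic forcing was studied by Blesa *et al.* [6] and by Nieto, Seoane, Alvarellos and Sanjuán [7]. The latter found dips of $D$ near $\omega=1$ and $\omega=2$, and an exponential decay law at the main resonance. For instance, they measured $D=0.72$ at energy $0.17$, amplitude $0.05$ and $\omega=1$, at resolutions between $10^{-9}$ and $10^{-5}$. They concluded that the resonant behavior is present at every nonzero amplitude.

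The closest rigorous results concern area-preserving maps of surfaces. Building on work of Duarte [8], Gorodetski proved that homoclinic tangencies generate invariant sets of full dimension [9]. This has been applied to restricted three-body problems [10,11]. The forced Hénon-Heiles system has a four-dimensional stroboscopic map, and orbits can drift away from such sets in the two extra directions. In this setting Capiński and Gidea bounded from below the dimension of orbits with prescribed energy drift, without reaching the maximal value [12]. Paradela recently suggested that tangencies could give almost maximal dimension in symplectic maps, and singled out maximal dimension as a harder problem [13]. We know of no previous proof of full or almost full dimension for the forced system.

Here we give such proofs. Steering by homoclinic excursions comes from the theory of Arnold diffusion [12,14], and inserting short corrections between long free blocks is also a known device [10,15]. The new step is to find horseshoes of almost full dimension over which the extra variables almost rotate, so that the corrections cost almost no dimension.

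Section II introduces the model, and Sec. III states the results. Section IV finds the homoclinic orbits, which are used for steering in Sec. V. Section VI constructs the Cantor sets, and Sec. VII completes the proofs. Section VIII contains the conclusions.

## II. Model Description

We write $z=(x,y)$, fix a nonzero vector $\nu=(\nu_x,\nu_y)$ and consider

$$\ddot x=-x-2xy+A\nu_x\sin\omega t,\qquad \ddot y=-y-x^2+y^2+A\nu_y\sin\omega t. \tag{2}$$

The model of Ref. [7] allows independent amplitudes in the two directions, and its simulations use $\nu=(1,1)$. We work near the upper exit and assume $\nu_y\ne0$, which the threefold symmetry always permits.

Particles are launched at $t=0$. The escape time $T$ is the first time at which $|z|>2$, with $T=\infty$ if there is none. Orbits and invariant manifolds are followed only inside this disc.

For $A=0$, the point $(0,1)$ is a saddle-center with exponents $\pm1,\pm i\sqrt3$. It has the homoclinic loop

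$$x=0,\qquad y_0(t)=1-\tfrac32\operatorname{sech}^2(t/2). \tag{3}$$

We need two properties of this loop. Its Melnikov amplitude never vanishes:

$$\Big|\int_{-\infty}^{\infty}\dot y_0\,e^{i\omega t}dt\Big|=\frac{6\pi\omega^2}{\sinh\pi\omega}. \tag{4}$$

Next, small transverse oscillations obey $\ddot x+[3-3\operatorname{sech}^2(t/2)]x=0$. Let $S\in SL(2,\mathbb R)$ map their amplitudes at $t=-\infty$ to those at $t=+\infty$, in coordinates where the free oscillation is a rotation. For this barrier, the ratio of the reflection and transmission coefficients is $\cosh^2(\pi\sqrt{47}/2)/\sinh^2(2\sqrt3\pi)>0$ [16]. Hence $S$ is not a rotation.

In two regimes, Eq. (2) is close to a three-dimensional *base* flow that drives a point $(\varphi,h)$ on a cylinder, the *fiber*. We call $h$ the *height*. The base depends on a parameter $\mu$ and has a hyperbolic periodic orbit $L$.

**Case I: weak force.** The base is the unforced flow on $\mathcal H=E$, the parameter is $\mu=E$, and $L$ is the Lyapunov orbit near $(0,1)$. Put $\varphi=\omega t$ and $h=(\mathcal H-E)/A$, so that $\dot h=\nu\cdot\dot z\,\sin\varphi$. For bounded $h$, the feedback of the fiber on the base is $O(A)$ in $C^1$. Without it, a base orbit of duration $\tau$ acts on the fiber by

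$$(\varphi,h)\mapsto\big(\varphi+\omega\tau,\;h+\operatorname{Im}(ce^{i\varphi})\big),\qquad c=\int_0^\tau\nu\cdot\dot z\,e^{i\omega t}dt. \tag{5}$$

Maps of this form make up the group $\mathcal G=SE(2)$.

**Case II: axial force, $\nu=(0,1)$.** The plane $x=\dot x=0$ is invariant. The base is the forced motion in this plane, with coordinates $(y,\dot y,t\bmod 2\pi/\omega)$. The parameter is $\mu=A$, and $L$ continues the equilibrium $y=1$. Put $(x,\dot x)=e^h(\cos\varphi,\sin\varphi)$. The equation for $x$ is linear, so base orbits act on the fiber through $\mathcal G=SL(2,\mathbb R)$. The feedback is the term $-x^2$, which is $O(e^{2h})$ in $C^1$.

In both cases, the flow without feedback will be called the *limit flow*. It commutes with translations of $h$. An element $B\in\mathcal G$ changes the height by an amount $m_B(\varphi)$. This function vanishes for the rotations $R_\alpha:(\varphi,h)\mapsto(\varphi+\alpha,h)$ and takes both signs for every other $B$.

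We call $B$ *elliptic* if it is conjugate to some $R_\alpha$ with $\alpha\notin\pi\mathbb Z$. This condition is open. For every $B$, some $R_\alpha B$ is elliptic: make the total angle $\pi/2$ in Case I, and the trace zero in Case II.

## III. Fractal Dimension

Let $\ell$ be a $C^1$ arc of initial conditions. Its set of singularities $\Sigma(\ell)$ consists of the points with $T=\infty$ that are limits of points of $\ell$ with finite $T$. Let $P(t)$ be the fraction of $\ell$ with $t<T<\infty$. We define

$$D(\ell)=\dim_H\Sigma(\ell),\qquad \gamma(\ell)=\limsup_{t\to\infty}\frac{-\ln P(t)}{t}. \tag{6}$$

Permanently trapped particles do not count in $P(t)$, and interior points of the trapped set do not count in $\Sigma$. The Hausdorff dimension is a lower bound for the box dimension, which is the quantity that the uncertainty algorithm estimates [2].

**Theorem 1.** *Suppose that $\omega>0$ is not an integer multiple of $\sqrt3$. There is $E_1>1/6$ such that, for every $E\in(1/6,E_1)$ and every arc $\ell$ in $\mathcal H=E$ that crosses the stable manifold of the Lyapunov orbit transversally,*

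$$\lim_{A\to0^+}D(\ell)=1,\qquad \lim_{A\to0^+}\gamma(\ell)=0.$$

*The boundary of the escaping set in the four-dimensional phase space has Hausdorff dimension tending to $4$.*

**Theorem 2.** *Suppose that $\nu=(0,1)$ and that $\omega/\sqrt3$ is irrational. There are an open set of amplitudes $\mathcal U$, accumulating at zero, and a residual subset $\mathcal R\subset\mathcal U$ with the following property. For every $A\in\mathcal R$,*

$$D(\ell)=1,\qquad\gamma(\ell)=0$$

*for a nonempty open set of segments $\ell$ in the four-dimensional phase space. The boundary of the escaping set has Hausdorff dimension $4$.*

Both theorems include $\omega=0.9$, $1$ and $2$. Theorem 1 includes $\nu=(1,1)$ and imposes no genericity condition on the energy.

One admissible arc in Theorem 1 is the tangential shooting line $x=\dot y=0$, $\dot x>0$ of Ref. [7], extended past $y=1$. Indeed, the reversing symmetry $(x,y,\dot x,\dot y)\mapsto(-x,y,\dot x,-\dot y)$ fixes this line, preserves $L$ and exchanges its stable and unstable directions. The line therefore meets $L$ and is transverse there to the stable manifold.

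## IV. Homoclinic Orbits

Take a section of the base transverse to $L$. We call one application of its return map a *turn*. In Moser's coordinates [17], which depend analytically on $\mu$, this map is

$$g(u,v)=(\Lambda u,\;v/\Lambda),\qquad \Lambda=\Lambda(uv),\quad\Lambda(0)=\lambda>1.$$

The half-axes $u>0$ and $v>0$ are the branches that point into the well. Let $\Pi_r$ be the box $|u|,|v|\le r$.

Suppose that the fiber coordinates are such that a turn on $L$ acts as a rotation $R_\theta$. Then an orbit making $n$ consecutive turns in $\Pi_r$ acts as

$$R_\theta^{\,n}+O(r), \tag{7}$$

uniformly in $n$. This holds because its distances to the origin add up to $O(r)$ and rotations are isometries.

On a homoclinic orbit, choose points $p_-$ on the $u$ axis and $p_+$ on the $v$ axis. Let $B_{jk}$ be the fiber map from $g^{-j}p_-$ to $g^kp_+$. By Eq. (7), the limit

$$M=\lim_{j,k\to\infty}R_\theta^{-k}B_{jk}R_\theta^{-j}$$

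exists. We call it the *holonomy* of the orbit. A homoclinic tangency is *generic* if it is quadratic and unfolds at nonzero speed with $\mu$.

**Lemma 1.** *Under the frequency assumption of Theorem 1 in Case I, and of Theorem 2 in Case II, the following hold on an interval $\mathcal I=(1/6,E_1)$ or $(0,A_1)$, respectively.*

*(a) The outer branches of $L$ leave the disc $|z|\le2$.*

*(b) After a change of fiber coordinates by an element of $\mathcal G$, analytic in $\mu$, a turn on $L$ acts as $R_{\theta(\mu)}$. For each integer $q\ge1$, the condition $q\theta(\mu)\in2\pi\mathbb Z$ has only isolated solutions.*

*(c) There is a smooth family of transverse homoclinic orbits $\Gamma$ whose holonomy $M$ has this property: for every $\varphi$, the sequence $m_M(\varphi+j\theta)$, $j\ge0$, takes both signs.*

*(d) Generic tangencies of $L$ accumulate at the left end of $\mathcal I$.*

**Proof.** Part (a) follows by continuity from the outer separatrices of the saddle, which run along the $y$ axis to infinity.

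*Case I.* With $Y=y-1$, the unforced equations are $\ddot x+3x=-2xY$ and $\ddot Y-Y=Y^2-x^2$. On $L$, to leading order, $x=x_0\cos\Omega t$ and $Y=x_0^2/2+(x_0^2/26)\cos2\Omega t$. It follows that $\Omega^2=3+27x_0^2/26+O(x_0^4)$. Thus $\theta=2\pi\omega/\Omega$ is strictly monotone and avoids $\pi\mathbb Z$ on $\mathcal I$, if $E_1$ is close to $1/6$.

Let $c_L$ be the integral in Eq. (5) over one turn on $L$. Replacing $h$ by

$$h-\operatorname{Im}(\kappa e^{i\varphi}),\qquad \kappa=c_L/(e^{i\theta}-1), \tag{8}$$

reduces that turn to $R_\theta$, which proves (b). Since $\omega\notin\sqrt3\,\mathbb Z$, we have $\kappa\to0$ as $E\to1/6$.

We next use the known return map near a saddle-center loop [18]. In analytic normal coordinates [17], $\mathcal H-1/6$ is a function of $I=\xi\eta$ and $|\zeta|^2$, with linear part $-I+\sqrt3|\zeta|^2/2$. The orbit $L$ is a circle $|\zeta|=\rho$, and $\rho^2$ is asymptotically proportional to $E-1/6$.

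Use $w=\zeta/\rho$ as a coordinate on fixed outgoing and incoming sections across the loop. The local unstable and stable manifolds cut these sections in the unit circle. The passage along the loop is $w\mapsto Sw+O(\rho)$, after absorbing constant rotations into $S$.

An incoming point with $|w|>1$ has $I\simeq(\sqrt3/2)\rho^2(|w|^2-1)$. It turns back after a time $-\ln I+\mathrm{const}+o(1)$, during which $w$ rotates through

$$\Phi-\sqrt3\ln(|w|^2-1)+o(1),\qquad \Phi=-2\sqrt3\ln\rho+\mathrm{const}. \tag{9}$$

On compact subsets of $|w|>1$, the errors tend to zero together with their derivatives in $(w,\Phi)$.

The image of the unit circle under $S$ is an ellipse with semiaxes $e^{\pm\sigma}$, $\sigma>0$. It crosses the circle transversally, and this gives $\Gamma$.

As $E\to1/6$, the orbit $\Gamma$ tends to the loop (3) on bounded time intervals. On each tail, the normal form shows that its velocity differs from that of a solution on $L$ by $O(e^{-|t|/2})$, uniformly in $E$. The change (8) removes the contribution of that solution, up to boundary terms $O(\rho)$. By dominated convergence, the coefficient $|c|$ of $M$ tends to $|\nu_y|$ times the amplitude (4). Hence $m_M$ is a nonzero sinusoid. Since $\theta\notin\pi\mathbb Z$, part (c) follows.

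For (d), consider homoclinic orbits that follow the loop twice. They arise when the rotation (9) takes a point of the above ellipse to the preimage of the unit circle under $S$, which is a congruent ellipse. On either one, at polar angle $\vartheta$ from the major axis,

$$\chi:=|w|^{-2}=C-\sqrt{C^2-1}\cos2\vartheta,\qquad C=\cosh2\sigma.$$

Match the point $-\vartheta$ of the first ellipse with the point $\vartheta$ of the second, where $\vartheta>0$ and $\chi<1$. The angular gap between the two curves is $\Phi+\mathrm{const}-F(\vartheta)$, with

$$F(\vartheta)=2\vartheta+\sqrt3\ln(1/\chi-1).$$

Since $\chi'=2\sqrt{2C\chi-1-\chi^2}$, the derivative $F'$ is a positive smooth factor times

$$Q(\chi)=\chi^2(1-\chi)^2-3(2C\chi-1-\chi^2).$$

We have $Q''=12\chi^2-12\chi+8>0$, $Q(e^{-2\sigma})>0$ and $Q(1)=6(1-C)<0$. Thus $Q$ has exactly one zero in this range, and it is simple. So $F$ has a nondegenerate critical point. For small $\rho$, it gives a generic tangency in every period of $\Phi$.

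*Case II.* At $A=0$, the transverse monodromy of $L$ is conjugate to a rotation through $\pm2\pi\sqrt3/\omega$, an irrational multiple of $2\pi$. It remains elliptic and is analytic for small $A$, which proves (b).

In the time-periodic Moser coordinates, let $I=\xi\eta$ and let $\psi$ be the phase of the force. Set $w=I/(A\mathcal M)$, where $\mathcal M$ is the amplitude (4). After shifts of $\psi$, the passages along the loop and near $L$ converge to the separatrix map [19]:

$$(w,\psi)\mapsto(w+\sin\psi,\psi),\qquad (w,\psi)\mapsto(w,\psi+\Phi-\omega\ln w). \tag{10}$$

Here $\Phi=-\omega\ln A+\mathrm{const}$. On compact sets, with $w>0$ for the second map, the errors and their derivatives in $(w,\psi,\Phi)$ are $O(A|\ln A|)$. The local invariant manifolds are $w=0$.

A zero of $\sin\psi$ gives $\Gamma$. The coefficient $1+2y(t)$ along $\Gamma$ converges locally to that of the loop, and approaches the coefficient on $L$ at a uniform exponential rate. Hence $M$ tends to $S$, up to rotations. In particular, $m_M$ is positive on one arc and negative on another, both of length bounded below. Finitely many multiples of the irrational angle $\theta(0)$ meet every arc of half that length. This gives (c) for small $A$.

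Finally, the unstable manifold returns to the outgoing section as the curve $(\sin\psi,\psi+\Phi-\omega\ln\sin\psi)$, $0<\psi<\pi$. The stable manifold contains the curve $(\sin\psi,-\psi)$. Their gap $\Phi+2\psi-\omega\ln\sin\psi$ has a nondegenerate critical point at $\cot\psi=2/\omega$. This proves (d). ∎

## V. Steering

Fix a compact interval $\mathcal J\subset\mathcal I$. A *standard curve* is a $C^1$ graph over $-r\le u\le r$ in $\Pi_r\times\text{fiber}$ with

$$|dv/du|\le1,\qquad |d\varphi/du|\le K,\qquad|dh/du|\le K.$$

Its height is the value of $h$ at $u=0$.

One turn stretches $u$ by approximately $\lambda$. It multiplies fiber displacements by $1+O(r)$ and adds terms of order $du$. We can therefore choose $K$ large and $r$ small so that a turn maps the central part of a standard curve onto a standard curve with strictly smaller slope bounds.

By the inclination lemma [20], repeated turns also produce a standard curve from any arc whose projection crosses $W^s(L)$ transversally. By Lemma 1(a), for small $r$, the part $u\le-r/2$ of a standard curve escapes in bounded time.

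A *move* carries a subarc of a standard curve onto a whole standard curve along a prescribed route inside the disc. We require a margin in the defining inequalities, and $|du'/du|>2$, where $u'$ is the new coordinate. The *cost* of the move is $\ln\max|du'/du|$.

On a bounded band of heights, a finite list of routes defines finitely many smooth maps on compact sets. The corresponding moves therefore persist for every sufficiently $C^1$-close flow, with or without feedback, and their costs and height changes vary little. The escape of the part $u\le-r/2$ persists too.

**Lemma 2.** *For small $r$ there are constants $0<m_1<m_2$ and $c_1$, uniform on $\mathcal J$, with the following property. Every standard curve of the limit flow admits a move that raises its height, and one that lowers it, by an amount in $(m_1,m_2)$ and at cost less than $c_1$. Only finitely many routes are needed.*

**Proof.** By Lemma 1(c) and compactness, there are $m_1>0$ and $j_1$ such that, for every $\varphi$ and either sign, some $j\le j_1$ satisfies $\pm m_M(\varphi+j\theta)>2m_1$.

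Take the route that makes $j_0+j$ turns, follows $\Gamma$ from $p_-$ to $p_+$, and makes $k$ more turns. For fixed $r$ and large $j_0,k$, this is a move by the inclination lemma. By Eq. (7), its fiber map is $R_\theta^kMR_\theta^{j_0+j}+O(r)$.

The fiber coordinates vary by $O(r)$ along a standard curve. The height thus changes by $m_M(\varphi+j_0\theta+j\theta)+O(r)$. Choose $r$ so that the error is less than $m_1$, then fix $j_0$ and $k$, and select $j$ according to the required sign. ∎

We keep this $r$ for all parameters in $\mathcal J$.

## VI. Cantor Sets

Let $0<s<1$. We say that a flow is *$s$-branching* on a band of heights if there are $N\ge2$, $\beta\le N^{1/s}$ and a finite list of routes with the following property. Every standard curve with height in the band has $N$ subarcs, separated by a fixed gap, which are carried by moves of cost less than $\ln\beta$ onto standard curves with heights in the same band. The last two conditions must hold with a margin.

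This property persists under small $C^1$ perturbations. For the limit flow, it is unchanged by translating the band.

**Lemma 3.** *Suppose that the flow (2) is $s$-branching, and that it carries a subarc of $\ell$ diffeomorphically onto a standard curve in the band. Then*

$$D(\ell)\ge s,\qquad P(t)\ge c\,e^{-\sqrt5(1-s)t} \tag{11}$$

*for some $c>0$.*

**Proof.** Iterating the moves gives $N^k$ arcs at level $k$, separated by at least $c\beta^{-k}$. Their nested intersection is a Cantor set on which $T=\infty$. Every arc contains escaping points, so this set lies in $\Sigma(\ell)$.

Give each arc of level $k$ the mass $N^{-k}\le\beta^{-ks}$. An interval shorter than $c\beta^{-k}$ meets at most one such arc. Every interval of length $\delta$ therefore has mass $O(\delta^s)$, and the mass distribution principle [21] gives $D\ge s$.

For the second bound, stop each nested sequence at the first arc whose points all arrive at their standard curve after time $t$. The stopped arcs are disjoint and have total mass one. Each move has bounded duration. Arrival times vary by a bounded amount on each arc, since the moves expand uniformly. Hence all these arrival times are at most $t+O(1)$.

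The Hessian of the potential has eigenvalues $1\pm2|z|$, of modulus at most $5$ in the disc. The force does not enter the variational equation, so tangent vectors grow at most as $e^{\sqrt5t}$. On a stopped arc of level $k$, the stretching is therefore at most a constant times

$$\min(\beta^k,e^{\sqrt5t})\le\beta^{ks}e^{\sqrt5(1-s)t}\le N^ke^{\sqrt5(1-s)t}.$$

The preimage of the escaping part $u\le-r/2$ thus has length at least $cN^{-k}e^{-\sqrt5(1-s)t}$. Summing over the stopped arcs proves the bound. ∎

To establish branching we use three published results on area-preserving maps.

**(A)** For every $s'<1$ there is $a$ slightly above $-1$ such that the Hénon map $(X,Y)\mapsto(Y,-X+a-Y^2)$ has a basic set that contains its saddle fixed point and has dimension greater than $1+s'$ [9, Theorem 3]. Its unstable dimension then exceeds $s'$, and this persists under $C^1$ perturbation [20].

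**(B)** Suppose that there is a generic tangency at $\mu_*$. Write $\tau=u-u_*$ near $p_-=(u_*,0)$, and write the passage to $p_+=(0,v_*)$ as

$$G:\quad u'=\hat\mu+a_1v+a_2\tau^2+\cdots,\qquad v'=v_*+a_3\tau+\cdots, \tag{12}$$

where $a_2\ne0$ and $\hat\mu$ is the splitting parameter. For each $a$ there are parameters $\mu_n=\mu_*+O(\lambda^{-n})$ at which the rescaled return maps $F_n=g^n\circ G$ converge smoothly to the Hénon map on compact sets. The rescaling has $Y=-a_2\lambda^n\tau+O(1)$ and magnifies $v$ by a factor of order $\lambda^{2n}$ [22,8,9].

**(C)** A generic tangency parameter lies in the closure of an open set in which generic tangencies of the same saddle are dense [8,9]. The construction is local, so it applies to Poincaré maps near a homoclinic orbit; see also [10].

**Proposition 4.** *Let $\mu'$ be a generic tangency parameter in the interior of $\mathcal J$. For every $s<1$, the limit flow is $s$-branching at parameters arbitrarily close to $\mu'$.*

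**Proof.** *Step 1: choosing the tangency.* Pull back by $j$ turns a piece of $W^s(L)$ that crosses the $u$ axis at $\Gamma$. This gives leaves $W_j$ in $u>0$, at distance of order $\lambda^{-j}$ from the $v$ axis. They converge to that axis in $C^2$, together with their parameter derivatives.

The tangency at $\mu'$ therefore produces generic tangencies with $W_j$ at parameters $\mu'_j\to\mu'$, with $\mu'_j\ne\mu'$. The new orbit follows the old tangent orbit, makes a long sequence of turns and then follows $\Gamma$. By Eq. (7), the holonomies of these orbits lie in a compact subset of $\mathcal G$.

By compactness, there is a length $l>0$ such that, for each $B$ in this subset, $R_\alpha B$ is elliptic on a closed arc of angles $\alpha$ of length $l$. By Lemma 1(b), the order of the rotation $R_{\theta(\mu'_j)}$ tends to infinity, where irrational angles have infinite order. For large $j$, the multiples of $\theta(\mu_j')$ thus visit every arc of length $l$ infinitely often.

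Fix such a parameter $\mu_*=\mu_j'$, with holonomy $M_*$. Choose a sequence $n\to\infty$ along which $R_{\theta(\mu_*)}^nM_*$ converges to an elliptic element.

*Step 2: a horseshoe with almost no drift.* Fix $s'\in(s,1)$ and take $a$ from (A). By (B), for large $n$ the map $F_n$ has a basic set of unstable dimension greater than $s'$, which contains a saddle $O_n$.

The orbits of this return shadow the tangent orbit, apart from a long sequence of turns near $L$. Also $n[\theta(\mu_n)-\theta(\mu_*)]\to0$. By Eq. (7), the fiber map over one return converges uniformly to a conjugate of the elliptic element of Step 1.

After one fixed change of fiber coordinates in $\mathcal G$, each return therefore changes the height by at most $\varepsilon_n$ and stretches fiber vectors by at most $1+\varepsilon_n$, where $\varepsilon_n\to0$.

*Step 3: connections with $L$.* We show that $O_n$ and $L$ are joined by transverse orbits in both directions. Such connections are part of the construction in [8,9], and we include the short argument.

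One unstable branch of the Hénon saddle runs to $Y=-\infty$ with $|dX|\le|dY|$. Hence, for fixed large $K_1$ and large $n$, a fundamental domain of $W^u(O_n)$ is a graph $v(\tau)$ in the region $a_2\tau>0$, $|\tau|\ge K_1\lambda^{-n}$, with $v$ and $dv/d\tau$ of order $\lambda^{-n}$.

On such a graph, as long as $|\tau|\le\tau_0$ for a small fixed $\tau_0$, Eq. (12) gives

$$du'/d\tau=2a_2\tau\,[1+O(\tau_0)]+O(\lambda^{-n}).$$

So $F_n$ stretches $\tau$ by at least $\lambda^n|a_2\tau|\ge K_1|a_2|$, and the image is a graph of the same kind. The branch therefore extends as a graph up to $|\tau|=\tau_0$.

If $a_2<0$, its image under $G$ passes monotonically from $u'>0$ to $u'<0$ and crosses the $v$ axis transversally. If $a_2>0$, the image approaches half of the tangent parabola in $u'>0$. This half is crossed transversally by a fixed leaf $W_j$. In both cases $W^u(O_n)$ crosses $W^s(L)$ transversally. The same argument for the inverse flow gives the opposite connection.

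*Step 4: many free moves.* Take a Markov partition of the basic set, with invariant cone fields, and consider the rectangle containing $O_n$. We use the standard dimension and distortion estimates for horseshoes [20].

For small $\delta$, this rectangle contains $N\ge\delta^{-s'}$ disjoint strips that return across it after at most $C_0\ln(1/\delta)$ iterates of $F_n$, with expansion at most $1/\delta$. To obtain them, cut the cylinders when their width reaches a fixed multiple of $\delta$, and append bounded returning words. The constant $C_0$ and the minimal expansion rate depend only on the Hénon set, not on $n$.

Starting from a standard curve, follow the first connection to the rectangle, then one of these strips, and then the connection back to $L$. For large $n$, the fiber stretching $1+\varepsilon_n$ is weaker than the expansion of the horseshoe. The fiber slopes therefore stay bounded independently of $\delta$, and a bounded number of final turns restores a standard curve.

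We obtain $N$ moves on separated subarcs. Each has cost at most $\ln(1/\delta)+c_2$ and changes the height by at most $C_0\varepsilon_n\ln(1/\delta)+c_2$. Here $c_2$ may depend on $n$, but not on $\delta$.

*Step 5: correcting the height.* Start in the band $|h|\le m_2+1$. After each free move, apply Lemma 2 toward zero until $|h|\le m_2$. Each application reduces $|h|$ by at least $m_1$. The total cost is less than

$$\ln\beta=\Big(1+\frac{c_1C_0\varepsilon_n}{m_1}\Big)\ln\frac1\delta+c_3, \tag{13}$$

with $c_3$ independent of $\delta$. Choose $n$ so large that $s(1+c_1C_0\varepsilon_n/m_1)<s'$. Then choose $\delta$ so small that $\beta^s\le\delta^{-s'}\le N$. Only finitely many routes have been used, so the limit flow at $\mu_n$ is $s$-branching. ∎

## VII. Dimension and Decay Law

**Proof of Theorem 1.** Fix $E$, $\ell$ and $s<1$. Choose $\mathcal J$ so that its interior contains $E$ and a tangency energy from Lemma 1(d). Proposition 4 gives an $s$-branching energy $E_*$ in the interior of $\mathcal J$.

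For the forced flow, use the coordinates $(u,v)$ of the instantaneous energy level and the height

$$h=\mathcal H/A-\operatorname{Im}\big(\kappa(\mathcal H)e^{i\varphi}\big).$$

On bands of fixed width around $E'/A$, this flow is $O(A)$-close in $C^1$ to the limit flow at $E'$, uniformly for $E'\in\mathcal J$. For small $A$, the moves of Lemma 2 are therefore available throughout the energy range between $E$ and $E_*$. Each changes the height in the chosen direction by an amount between $m_1/2$ and $2m_2$.

By transversality, a subarc of $\ell$ is carried onto a standard curve of height $E/A+O(1)$. After $O(1/A)$ steering moves, a smaller subarc is carried onto a standard curve whose height is within $2m_2$ of $E_*/A$.

Center the branching band at this height. For small $A$, the forced flow is $s$-branching there. Lemma 3 gives $D(\ell)\ge s$ and $\gamma(\ell)\le\sqrt5(1-s)$ for all sufficiently small $A>0$. Since $s<1$ is arbitrary, both limits follow.

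At fixed $A$, the first passage to a standard curve survives small translations of $\ell$. These translates give a three-parameter family of arcs that fills an open set. The boundary of the escaping set meets each arc in dimension at least $s$. By Marstrand's slicing inequality [21], its dimension is at least $3+s$. ∎

**Proof of Theorem 2.** Apply (C) at a sequence of tangency amplitudes tending to zero, given by Lemma 1(d). Take the resulting open sets inside disjoint compact intervals $\mathcal J$, and let $\mathcal U$ be their union.

By Proposition 4 and the persistence of branching, for each $s<1$ the limit flow is $s$-branching on an open dense subset of $\mathcal U$. Let $\mathcal R$ be the intersection of these subsets over $s=1-1/i$, $i\ge2$. It is residual in $\mathcal U$.

Fix $A\in\mathcal R$. The feedback is $O(e^{2h})$, and the limit flow commutes with translations of $h$. Hence there is a height $h_1$ below which the lowering move of Lemma 2 always works for the flow (2). For each of our values of $s$ there is also a height $h_s$ below which that flow is $s$-branching on every translate of the band.

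Take a segment in the invariant plane that crosses $W^s(L)$ transversally. Translate it by a sufficiently small nonzero vector in the $(x,\dot x)$ plane. A subarc of the new segment is carried onto a standard curve below $h_1$, and the same is true of all nearby segments. This open set of segments does not depend on $s$.

For any such $\ell$, apply lowering moves until the band around the curve lies below $h_s$. Lemma 3 gives $D(\ell)\ge s$ and $\gamma(\ell)\le\sqrt5(1-s)$. Letting $s\to1$ gives $D(\ell)=1$ and $\gamma(\ell)=0$. The slicing argument above then gives dimension $4$ for the boundary. ∎

## VIII. Conclusions

We have determined the limiting fractal dimension and decay rate of the weakly forced Hénon-Heiles system near its escape threshold. For any direction of the force, they tend to one and zero as the amplitude vanishes. For an axial force they take these values exactly, on a residual subset of an open set of nonzero amplitudes, even at $\omega=1$ and $\omega=2$.

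Within the general model of Ref. [7], it is therefore not true that resonance lowers the asymptotic dimension at every nonzero amplitude. At the parameters of Theorem 2, any dip or positive decay rate measured on those segments is an effect of finite resolution or finite time. The constant in Eq. (11) can be extremely small, so such measurements are compatible with the theorems.

The results have limits. We have not estimated $E_1$ or the admissible amplitudes, so they do not decide the asymptotic dimension at $E=0.17$, $A=0.05$. Exact equality is proved only for an axial force, and a residual set need not have positive measure. We also give no bound for the basin entropy, which would require control of the orbits that reach the other exits.

The argument uses only the properties listed in Lemma 1 and a bound on the growth of tangent vectors. It should therefore apply to other driven wells with a saddle-center loop, such as models of laser-driven reactions.
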